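\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bw}{{\boldsymbol{\omega}}}
\newcommand{\Cw}{\C^{\bw}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[The signature bound on the doubly slice genus]{A short proof of the signature bound\\ on the doubly slice genus of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Orson proved that the multivariable signature of a coloured link bounds its doubly slice genus from below.
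We give a short proof: every definite subspace of the form that defines the signature injects into the first homology of the handlebodies bounded by the unlinked surface.
The handlebodies may be replaced by arbitrary compact oriented $3$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{doubly slice genus} of a knot $K\subset S^3$ is the least genus of an unknotted surface in $S^4$ that meets the equator in $K$.
It was introduced by Livingston and Meier~\cite{LM}.
Conway and Orson~\cite{CO} extended it to coloured links and showed that it is bounded below by every value of the multivariable signature.
In this article, we deduce their theorem from a single exact sequence of a pair.

\subsection{Set-up and the signature bound}

A \emph{$\mu$-coloured link} is an oriented link $L\subset S^3$ that is partitioned into nonempty sublinks $L_1,\dots,L_\mu$.
We regard $D^4$ as a hemisphere of $S^4$, with boundary the equator $S^3$.

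\begin{definition}
Let $\Sigma\subset S^4$ be a closed oriented surface with components $\Sigma_1,\dots,\Sigma_\mu$.
\begin{enumerate}
\item The link $L$ is a \emph{cross section} of $\Sigma$ if $\Sigma$ is transverse to $S^3$ and $\partial(\Sigma_i\cap D^4)=L_i$ for every~$i$.
\item The surface $\Sigma$ is \emph{unlinked} if the $\Sigma_i$ bound pairwise disjoint handlebodies in $S^4$.
\item The \emph{doubly slice genus} $g_{ds}(L)$ is the minimum of $\sum_i g(\Sigma_i)$ over all unlinked $\Sigma$ with cross section $L$. It is $\infty$ when there is no such $\Sigma$.
\end{enumerate}
\end{definition}

Write $\T^\mu=(S^1)^\mu$, and let $\sigma_L\colon\T^\mu\to\Z$ be the multivariable signature of Cimasoni and Florens~\cite{CF}; see Subsection~\ref{sub:signature}.
For $\mu=1$ it is the Levine-Tristram signature.
The result we reprove is the following.

\begin{theorem}[Conway--Orson {\cite[Theorem 1.2]{CO}}]
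\label{thm:main}
Every $\mu$-coloured link $L$ satisfies
\[
|\sigma_L(\bw)|\leq g_{ds}(L)\qquad\text{for all }\bw\in\T^\mu.
\]
\end{theorem}

In contrast with signature bounds on the slice genus, no value of $\bw$ is excluded.
This is why the theorem gives information about slice knots and links.

\subsection{Earlier proofs}

For doubly slice knots, Theorem~\ref{thm:main} follows from Sumners' result that such knots have hyperbolic Seifert matrices~\cite{Sumners}.
For arbitrary knots, it is due to Orson and Powell~\cite{OP}.
Other lower bounds for knots come from Casson-Gordon invariants~\cite{Chen} and from $L^2$-signatures~\cite{KK}.

The proofs in~\cite{OP} and~\cite{CO} both count twisted Betti numbers.
In~\cite{CO}, the exterior $X_\Sigma$ of the unlinked surface is cut along the equator.
On each half, the signature is bounded by a combination of four twisted Betti numbers, using duality and the acyclicity of part of the boundary~\cite[Proposition 3.3]{CO}.
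Next, the first twisted Betti number of $X_\Sigma$ is computed from the freeness of $\pi_1(X_\Sigma)$, by way of the Alexander module and a change of coefficients~\cite[Lemmas 2.3, 2.7 and 2.8]{CO}.
Finally, the two bounds are added, and a Mayer-Vietoris sequence and an Euler characteristic computation eliminate the unknown terms~\cite[Theorem 3.4]{CO}.

When $g_{ds}(L)=0$, there is a second proof in~\cite[Section 5]{CO}, in the spirit of Sumners.
The $3$-balls bounded by $\Sigma$ are made transverse to $S^3$, the closed components of the intersection are dealt with, and two complementary isotropic subspaces are found for the resulting Seifert form.

\subsection{A direct argument}

Let $M$ be the union of the handlebodies bounded by $\Sigma$.
The signature $\sigma_L(\bw)$ is that of an intersection form on twisted $2$-cycles in $D^4\sm\Sigma$.
Informally, such a cycle meets $M$ in a $1$-cycle.
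If this $1$-cycle bounds in $M$, then the $2$-cycle is homologous in $S^4\sm\Sigma$ to one that misses $M$.
Away from $M$ the coefficients are untwisted, so the new cycle is an ordinary cycle in $S^4$ and has self-intersection zero.
Hence a definite subspace of the form injects into $H_1(M;\C)$, whose dimension is the genus of $\Sigma$.

We make this precise in Theorem~\ref{thm:betti}.
The proof does not compute or estimate the homology of the link exterior or of the two halves of $X_\Sigma$.
It uses neither $\pi_1(X_\Sigma)$ nor Euler characteristics, and $M$ need not be transverse to $S^3$.
It also gives $|\sigma_L(\bw)|\leq b_1(M)$ when the components of $M$ are not handlebodies.

The ingredients are classical.
Cutting along a Seifert hypersurface is the usual way to trivialise an abelian cover; see e.g.~\cite{Levine66}.
The use of a bounding $3$-manifold to find an isotropic subspace goes back to Levine~\cite{Levine69}, and underlies~\cite{Sumners} and~\cite[Section 5]{CO}.
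The shortening comes from finding this subspace in the homology of $S^4\sm\Sigma$ rather than in that of a Seifert surface.

\subsection*{Organisation}
Section~\ref{sec:twisted} recalls twisted intersection forms.
Section~\ref{sec:signature} contains the definition of $\sigma_L$, the proof of Theorem~\ref{thm:main} and an example.

\subsection*{Conventions}
Manifolds are topological and oriented, and need not be compact.
Submanifolds are locally flat.
The interior of a manifold $M$ is denoted by $\mathring M$.
We write $\bw=(\omega_1,\dots,\omega_\mu)$ and $\T^\mu_*=(S^1\sm\{1\})^\mu$.
Statements in~\cite{CO} are numbered as in the arXiv version.

\section{Twisted homology}
\label{sec:twisted}

This section fixes notation and records two standard properties of intersection forms.

Let $Y$ be a $4$-manifold without boundary.
A homomorphism $\rho\colon H_1(Y;\Z)\to S^1$ is the holonomy of a local system $\C^\rho$ of Hermitian lines on $Y$.
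Subspaces of $Y$ are given the restricted system, which is constant on an open subset if $\rho$ is trivial on all loops in that subset.

Poincar\'e duality states that cap product with the orientation is an isomorphism from the compactly supported cohomology $H^2_c(Y;\C^\rho)$ to $H_2(Y;\C^\rho)$; see~\cite{Spanier}, or~\cite{Sun} for an elementary account.
Write $y^*$ for the class dual to $y$.
The \emph{intersection form} is the Hermitian form
\[
\lambda_Y\colon H_2(Y;\C^\rho)\times H_2(Y;\C^\rho)\to\C,\qquad \lambda_Y(x,y)=\langle y^*,x\rangle,
\]
where the evaluation uses the Hermitian product on the coefficients.
It may be degenerate.
If $W$ is a compact $4$-manifold, then $H^2_c(\mathring W;\C^\rho)\cong H^2(W,\partial W;\C^\rho)$, and $\lambda_{\mathring W}$ is the usual twisted intersection form $\lambda_W$ of $W$.

\begin{lemma}
\label{lem:natural}
The following assertions hold for every $\rho$.
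\begin{enumerate}
\item If $j\colon V\to Y$ is the inclusion of an open subset, then $\lambda_Y(j_*x,j_*y)=\lambda_V(x,y)$ for all $x,y\in H_2(V;\C^\rho)$.
\item If $Y$ is an open subset of $S^4$ and $\rho$ is trivial, then $\lambda_Y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $y^*$ by a class in $H^2(V,V\sm K;\C^\rho)$ with $K$ compact.
By excision, it extends to a class in $H^2(Y,Y\sm K;\C^\rho)$, which is dual to $j_*y$ by naturality of the cap product.
Evaluating on $j_*x$ proves the first assertion.
For the second, apply the first to $Y\subset S^4$ with constant coefficients, and use $H_2(S^4;\C)=0$.
\end{proof}

\section{The multivariable signature and the lower bound}
\label{sec:signature}

Subsection~\ref{sub:signature} recalls the definition of $\sigma_L$ used in~\cite[Definition 3.2]{CO}, and Subsection~\ref{sub:proof} proves Theorem~\ref{thm:main}.

\subsection{The multivariable signature}
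\label{sub:signature}

Let $L$ be a $\mu$-coloured link and let $\bw\in\T^\mu_*$.
Choose compact, properly embedded surfaces $F_1,\dots,F_\mu\subset D^4$ with $\partial F_i=L_i$, meeting each other only in transverse double points.
Let $W_F$ be the exterior of their union $F$.
Give $W_F$ the local system $\Cw$ whose holonomy along a loop $\gamma$ is $\prod_i\omega_i^{\lk(F_i,\gamma)}$; thus meridians of $F_i$ act by $\omega_i$.

\begin{definition}
\label{def:signature}
For $\bw\in\T^\mu_*$, the \emph{multivariable signature} of $L$ is $\sigma_L(\bw):=\sign(\lambda_{W_F})$.
For $\bw\in\T^\mu\sm\T^\mu_*$, one sets $\sigma_L(\bw):=0$, as in~\cite[Remark 5.12]{CO}.
\end{definition}

This integer does not depend on $F$, and it equals the signature defined from generalised Seifert matrices in~\cite{CF}; see~\cite{Viro} and~\cite[Proposition 1.1]{CNT}.

\subsection{Proof of the lower bound}
\label{sub:proof}

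We prove Theorem~\ref{thm:main} in the following more general form.

\begin{theorem}
\label{thm:betti}
Let the $\mu$-coloured link $L$ be a cross section of $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_\mu$, and let $M=M_1\sqcup\dots\sqcup M_\mu\subset S^4$ be a compact $3$-manifold with $\partial M_i=\Sigma_i$ for every $i$.
Then
\[
|\sigma_L(\bw)|\leq b_1(M)\qquad\text{for all }\bw\in\T^\mu.
\]
\end{theorem}

\begin{proof}
We may assume that $\bw\in\T^\mu_*$.
Consider the open sets $X:=S^4\sm\Sigma$ and $U:=S^4\sm M$.
Give $X$ the local system $\Cw$ with holonomy $\gamma\mapsto\prod_i\omega_i^{\lk(\Sigma_i,\gamma)}$.
The pair $(X,U)$ has an exact sequence
\[
H_2(U;\Cw)\xrightarrow{\ u\ }H_2(X;\Cw)\xrightarrow{\ q\ }H_2(X,U;\Cw).
\]

A loop $\gamma$ in $U$ has $\lk(\Sigma_i,\gamma)=M_i\cdot\gamma=0$ for every $i$, so $\Cw$ is constant on $U$.
Since $\ker(q)=\im(u)$, the two parts of Lemma~\ref{lem:natural} give
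\begin{equation}
\label{eq:isotropic}
\lambda_X(z,z)=0\qquad\text{for all }z\in\ker(q).
\end{equation}

Next, we identify the target of $q$.
The hypersurface $\mathring M=X\sm U$ is two-sided in $X$, as both are oriented.
A locally flat two-sided hypersurface is bicollared~\cite{Brown}, so $\mathring M=\mathring M\times\{0\}$ has an open neighbourhood $\mathring M\times\R$ in $X$.
Every loop in this neighbourhood can be pushed into $\mathring M\times\{1\}\subset U$, so $\Cw$ is constant there too.
Excision and the K\"unneth formula yield
\begin{equation}
\label{eq:target}
H_2(X,U;\Cw)\cong H_2\big(\mathring M\times\R,\ \mathring M\times(\R\sm\{0\});\C\big)\cong H_1(M;\C).
\end{equation}

Finally, take $F:=\Sigma\cap D^4$ in Definition~\ref{def:signature}.
Then $\mathring W_F$ is an open subset of $X$, and the inclusion $j$ respects the local systems because $\lk(F_i,\gamma)=\lk(\Sigma_i,\gamma)$ for loops $\gamma$ in $\mathring W_F$.
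Choose a subspace $P\subset H_2(\mathring W_F;\Cw)$ of dimension $|\sigma_L(\bw)|$ on which $\lambda_{W_F}$ is definite.
For nonzero $x\in P$, Lemma~\ref{lem:natural} gives
\[
\lambda_X(j_*x,j_*x)=\lambda_{W_F}(x,x)\neq0,
\]
so $q(j_*x)\neq0$ by~\eqref{eq:isotropic}.
Thus $q\circ j_*$ is injective on $P$, and~\eqref{eq:target} shows that $\dim P\leq b_1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove if $g_{ds}(L)=\infty$.
Otherwise, $L$ is a cross section of the boundary of a disjoint union $M$ of handlebodies of total genus $g_{ds}(L)$.
Then $b_1(M)=g_{ds}(L)$, and Theorem~\ref{thm:betti} applies.
\end{proof}

We close by noting that Theorem~\ref{thm:betti} is sharp, and that it also constrains knotted surfaces.

\begin{example}
Let $K_N$ be the connected sum of $N$ copies of the slice knot $8_{20}$.
Orson and Powell showed that $|\sigma_{K_N}(e^{\pi i/3})|=N=g_{ds}(K_N)$~\cite[Section 1]{OP}.
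Equality therefore holds in Theorem~\ref{thm:betti} for a suitable handlebody of genus $N$.
Being slice, $K_N$ is also a cross section of a $2$-sphere in $S^4$.
By Theorem~\ref{thm:betti}, every Seifert hypersurface of every such sphere has first Betti number at least $N$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Brown}
M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) \textbf{75} (1962), 331--341.

\bibitem{Chen}
W.~Chen, \emph{A lower bound for the double slice genus}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2541--2558.

\bibitem{CF}
D.~Cimasoni and V.~Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1223--1264.

\bibitem{CNT}
A.~Conway, M.~Nagel and E.~Toffoli, \emph{Multivariable signatures, genus bounds and $0.5$-solvable cobordisms}, Michigan Math. J. \textbf{69} (2020), 381--427; arXiv:1703.07540.

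\bibitem{CO}
A.~Conway and P.~Orson, \emph{Abelian invariants of doubly slice links}, Enseign. Math. \textbf{68} (2022), 243--290; arXiv:2101.09121.

\bibitem{KK}
S.-G.~Kim and T.~Kim, \emph{Doubly slicing knots and embedding 3-manifolds in 4-manifolds}, preprint (2026), arXiv:2602.04334.

\bibitem{Levine66}
J.~Levine, \emph{Polynomial invariants of knots of codimension two}, Ann. of Math. (2) \textbf{84} (1966), 537--554.

\bibitem{Levine69}
J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

\bibitem{LM}
C.~Livingston and J.~Meier, \emph{Doubly slice knots with low crossing number}, New York J. Math. \textbf{21} (2015), 1007--1026.

\bibitem{OP}
P.~Orson and M.~Powell, \emph{A lower bound for the doubly slice genus from signatures}, New York J. Math. \textbf{27} (2021), 379--392.

\bibitem{Spanier}
E.~Spanier, \emph{Singular homology and cohomology with local coefficients and duality for manifolds}, Pacific J. Math. \textbf{160} (1993), 165--200.

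\bibitem{Sumners}
D.~W.~Sumners, \emph{Invertible knot cobordisms}, Comment. Math. Helv. \textbf{46} (1971), 240--256.

\bibitem{Sun}
F.~Sun, \emph{An elementary proof of Poincar\'e duality with local coefficients}, preprint (2017), arXiv:1709.00569.

\bibitem{Viro}
O.~Viro, \emph{Twisted acyclicity of a circle and signatures of a link}, J. Knot Theory Ramifications \textbf{18} (2009), 729--755.

\end{thebibliography}

\end{document}
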